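# A short proof of the rate-reliability tradeoff for deterministic identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colomer, Deppe, Boche and Winter bounded the rate of deterministic identification, at prescribed error exponents, by packing and covering numbers of the square-root output set of the channel. We give a short, self-contained proof of their bounds. The receiver compares a likelihood with a threshold, and the error analysis consists of one use of Hölder's inequality and one convexity estimate. Typical sets, concentration lemmas and the total variation distance are not needed. The proof works at every block length, improves the guaranteed error exponent by a factor of at least 216, and also covers classical-quantum channels. As a separate application, we use the same test at several scales to show that the linearithmic capacity of every finite-output channel is half the lower Minkowski dimension of that set.

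## I. Introduction

### A. Background and previous work

In identification [2], the receiver holds a candidate message and must decide whether it is the one that was sent. We consider a memoryless channel $W$ with arbitrary input alphabet $\mathcal X$ and finite output alphabet $\mathcal Y$ of size $m\ge2$. The input $x$ produces the distribution $W_x$, and the word $u\in\mathcal X^n$ produces $W_u=W_{u_1}\otimes\dots\otimes W_{u_n}$.

**Definition 1.** An $(n,N,\lambda_1,\lambda_2)$ *deterministic identification (DI) code* consists of words $u^{(1)},\dots,u^{(N)}\in\mathcal X^n$ and tests $\mathcal E_1,\dots,\mathcal E_N\subset\mathcal Y^n$ such that
$$W_{u^{(j)}}(\mathcal E_j^c)\le\lambda_1,\qquad W_{u^{(k)}}(\mathcal E_j)\le\lambda_2\quad\text{for } k\ne j.$$

For finite $\mathcal X$, the optimal message length $\log N$ grows at most linearly in $n$ [3], [4]. For infinite $\mathcal X$ it can grow like $n\log n$. Colomer, Deppe, Boche and Winter [5] placed the coefficient between a quarter and a half of the Minkowski dimension of
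$$S:=\sqrt{\widetilde{\mathcal X}}=\{\sqrt{W_x}:x\in\mathcal X\}\subset\mathbb R^m .$$
In [1] they refined this to a tradeoff between rate and error exponents at finite block length, which is our subject.

Later work has extended the method of [5] to quantum channels [6] and specialised the tradeoff to the binary symmetric channel [11]. Layered codes, introduced in [7], reach the coefficient $\frac12$ for Gaussian channels [8] and for one-dimensional output sets containing a curve [9]. Lattice codes do so for additive Gaussian noise with memory [10]. For general $S$, the recent account in [12, Thm. 4] still records the factor-two gap. We know of no proof of the general tradeoff other than that of [1].

### B. Motivation and problem setting

Throughout, $\log$ is binary and $\ln$ is natural. A code has rate $R(n)=\frac1n\log N$ and error exponents $E_i(n)=\frac1n\log(1/\lambda_i)$. Let $\Pi_\beta$ be the largest number of points of $S$ at pairwise Euclidean distance at least $2\beta$. Let $\Gamma_r$ be the least number of closed balls of radius $r$, centred in $S$, that cover $S$.

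The main result of [1] has two parts. In both, $E>0$ may depend on $n$.

*Coding* [1, Thm. 4]. Let $c=1/(36\log^2\max\{m,3\})$ and $0<t<1$. There is a DI code with $E_1(n)\ge E-\frac1n$, $E_2(n)\ge E-\frac3n$ and
$$R(n)\ge(1-t)\log\Pi_{\sqrt[4]{6E/(ct^2)}}-H(t,1-t)-O\!\left(\frac{\log n}{n}\right),\tag{1}$$
where $H$ is the entropy.

*Converse* [1, Thm. 7]. If $E_1(n),E_2(n)\ge E$ and $nE$ exceeds an absolute constant (see Remark 7), then
$$R(n)\le\log\Gamma_{\frac12\sqrt{1-e^{-E/2}}}.\tag{2}$$

Most of the work lies in (1), and specifically in the error analysis. In [1] it has five stages:

1. a continuity estimate for Rényi entropies, imported from [13];
2. a two-sided concentration bound for entropy-typical sets [5, Lemma II.1];
3. the Hypothesis Testing Lemma [5, Lemma III.1];
4. conversions from total variation distance to fidelity to Euclidean distance;
5. a quadratic constraint on the width of the typical set.

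We replace these by Lemmas 2 and 3 below, each proved in a few lines. The errors of a likelihood threshold test are controlled by the sums $\sum P^{1-s}$ and $\sum P^{1+s}$, and only their *product* matters. This product is even in $s$, so we never have to compare a Rényi entropy with the Shannon entropy.

The choice of code words follows [1], [5]: a letterwise packing, a Gilbert–Varshamov code [15], and pigeonholing by an entropy-like quantity. The converse is also their covering argument, slightly shortened. Exponential moment bounds for threshold tests go back to Chernoff [14]. Symmetrising with an independent copy is a standard device, and a hyperbolic cosine estimate also underlies [13, Lemma 8].

### C. Outline

Section II proves the two lemmas and Section III proves (1) and (2). These two sections are the entire proof of the main result of [1], and they rely on no outside theorem. The remaining sections are applications. Section IV closes the factor-two gap, and Section V treats classical-quantum channels.

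## II. Preliminaries

For distributions $P,Q$ on a finite set and real $s$, put
$$F(P,Q)=\sum_y\sqrt{P(y)Q(y)}=1-\tfrac12\big|\sqrt P-\sqrt Q\big|^2,\qquad Z_s(P)=\sum_{y:P(y)>0}P(y)^{1+s}.$$
Both quantities are multiplicative under tensor products. We write $\kappa=\log m\ge1$.

**Lemma 2.** *For every distribution $p$ on $\mathcal Y$ and $0\le s\le1/\kappa$,*
$$1\le Z_{-s}(p)\le2,\qquad Z_s(p)Z_{-s}(p)\le1+\kappa^2s^2 .$$

*Proof.* Clearly $Z_s(p)\le1\le Z_{-s}(p)$, and $Z_{-s}(p)\le m^s\le2$ by concavity. Sum over the support of $p$ and symmetrise in $y,z$:
$$Z_s(p)Z_{-s}(p)=\sum_{y,z}p(y)p(z)\cosh\!\Big(s\ln\frac{p(y)}{p(z)}\Big).$$
This is a power series in $s^2$ with nonnegative coefficients, hence a convex function of $s^2$. It equals $1$ at $s=0$ and is at most $2$ at $s=1/\kappa$, so in between it is at most $1+\kappa^2s^2$. ∎

**Lemma 3.** *Let $P$ be a distribution on a finite set, and let $s,\lambda>0$. Define $\theta$ by $\theta^s=\lambda/Z_{-s}(P)$, and let $\mathcal E=\{y:P(y)\ge\theta\}$. Then $P(\mathcal E^c)\le\lambda$, and every distribution $Q$ satisfies*
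$$Q(\mathcal E)^{1+2s}\le\lambda^{-1}Z_{-s}(P)\,Z_s(Q)\,F(P,Q)^{2s}.$$

*Proof.* At points of the support of $P$ outside $\mathcal E$ we have $P\le\theta^sP^{1-s}$. Summing gives the first claim. For the second, apply Hölder's inequality to $Q=(Q^{1+s})^{\frac1{1+2s}}(\sqrt Q)^{\frac{2s}{1+2s}}$, and use $1\le\sqrt{P/\theta}$ on $\mathcal E$:
$$Q(\mathcal E)^{1+2s}\le\Big(\sum_{\mathcal E}Q^{1+s}\Big)\Big(\sum_{\mathcal E}\sqrt Q\Big)^{2s}\le Z_s(Q)\,\theta^{-s}F(P,Q)^{2s}.\qquad∎$$

## III. Bounds on the rate-reliability function

### A. Lower bound (coding)

**Theorem 4.** *Let $n\ge1$, $E>0$, $0<t<1$ and $\beta=\sqrt[4]{\kappa^2E/t^2}$. There is a DI code with $\lambda_1\le e^{-nE}$, $\lambda_2\le2e^{-nE}$ and*
$$R(n)\ge(1-t)\log\Pi_\beta-H(t,1-t)-\frac{\log n}{n}.$$

*Proof.* Let $\mathcal X_0$ be a set of $q=\Pi_\beta$ letters whose vectors $\sqrt{W_x}$ are pairwise at distance at least $2\beta$. If $q(1-t)\le1$, the claimed rate is nonpositive and one word with the test $\mathcal Y^n$ suffices. So assume $q(1-t)>1$.

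Distinct letters of $\mathcal X_0$ satisfy $0\le F(W_x,W_{x'})\le1-2\beta^2$. In particular $2\beta^2\le1$. Since $t\beta^2=\kappa\sqrt E$, this gives $2\sqrt E\le1$, so
$$s:=2\sqrt E/\kappa$$
lies in the range of Lemma 2.

*Code words.* A Hamming ball of radius $tn$ in $\mathcal X_0^n$ has at most $q^{tn}2^{nH(t,1-t)}$ elements. To see this, give a word at distance $d$ from the centre the weight $(1-t)^{n-d}(t/q)^d$. The weights sum to at most $1$ and decrease with $d$, so inside the ball each is at least $q^{-tn}2^{-nH(t,1-t)}$.

Greedy selection therefore gives at least $q^{(1-t)n}2^{-nH(t,1-t)}$ words at pairwise Hamming distance greater than $tn$. Any two of them satisfy
$$F(W_u,W_v)\le(1-2\beta^2)^{tn}\le e^{-2\kappa n\sqrt E}.\tag{3}$$
By Lemma 2, each $Z_{-s}(W_u)$ lies in one of the $n$ intervals $[2^{j-1},2^j]$, $1\le j\le n$. Keep the words in the most populated interval. They attain the claimed rate, and any two of them satisfy
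$$Z_{-s}(W_u)\le2Z_{-s}(W_v).\tag{4}$$

*Tests.* Let $\mathcal E_u$ be the test of Lemma 3 for $P=W_u$ and $\lambda=e^{-nE}$. Then $\lambda_1\le e^{-nE}$. For a code word $v\ne u$, use $1+2s\le3$, then Lemma 3 with (4), then Lemma 2 with (3):
$$\begin{aligned}
W_v(\mathcal E_u)^3\le W_v(\mathcal E_u)^{1+2s}&\le2e^{nE}\,Z_{-s}(W_v)Z_s(W_v)\,F(W_u,W_v)^{2s}\\
&\le2e^{nE}\,(1+4E)^n\,e^{-8nE}\le2e^{-3nE}.
\end{aligned}\tag{5}$$
Hence $\lambda_2\le2e^{-nE}$. ∎

**Remark 5.** Theorem 4 contains (1) for all $n$, $t$ and $E$. Its exponents satisfy $E_1(n)\ge E$ and $E_2(n)\ge E-\frac1n$. Its packing radius is smaller than that in (1), because $6/c\ge216\kappa^2$, and $\Pi_\beta$ is nonincreasing in $\beta$. At equal radius, the guaranteed value of $E$ is at least 216 times larger.

### B. Upper bound (converse)

**Theorem 6.** *If $0<r\le1/\sqrt2$ and $\sqrt{\lambda_1}+\sqrt{\lambda_2}<(1-2r^2)^n$, then every $(n,N,\lambda_1,\lambda_2)$ DI code has $N\le\Gamma_r^n$. In particular, (2) holds in either of the following cases:*

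- *$\lambda_1,\lambda_2\le e^{-nE}$ and $nE\ge2\ln4$;*
- *$\lambda_1,\lambda_2\le2^{-nE}$ and $nE\ge8$.*

*Proof.* Let $u,v$ be the words of two different messages, and let $\mathcal E$ be the test for the first. By Cauchy–Schwarz on $\mathcal E$ and on its complement,
$$F(W_u,W_v)\le\sqrt{W_u(\mathcal E)W_v(\mathcal E)}+\sqrt{W_u(\mathcal E^c)W_v(\mathcal E^c)}\le\sqrt{\lambda_2}+\sqrt{\lambda_1}.\tag{6}$$
Cover $S$ by $\Gamma_r$ balls of radius $r$, and label each letter $x$ by a ball containing $\sqrt{W_x}$. Letters with the same label have $F\ge1-2r^2$. Words with the same label sequence therefore have $F\ge(1-2r^2)^n$, which (6) excludes. Hence $N\le\Gamma_r^n$.

For the radius in (2) we have $1-2r^2=\frac12(1+e^{-E/2})>e^{-E/4}$. In both listed cases, $\sqrt{\lambda_1}+\sqrt{\lambda_2}\le e^{-nE/4}$. ∎

**Remark 7.** The first case is exactly what the proof in [1] establishes: it works with errors $e^{-nE}$ and assumes $nE\ge2\ln4$. The second case covers binary exponents. Both conditions on $nE$ eventually hold under the standing assumption $nE\to\infty$ of [1]. Some such condition is necessary, since repeating one word with a test of probability $\frac12$ gives arbitrarily large codes with $E=1/n$.

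This completes the proof of (1) and (2).

## IV. Discussion: small exponents and linearithmic rates

Let $\underline d_M$ and $\overline d_M$ be the lower and upper Minkowski dimensions of $S$. They are the lower and upper limits of $\log\Pi_\delta/\log(1/\delta)$ as $\delta\to0$, and $\Gamma_\delta$ gives the same values.

Substituting these definitions into (1) and (2) gives the dimension bounds of [1, Cors. 6 and 8]. Their coefficients $\frac14$ and $\frac12$ differ because the two radii have orders $E^{1/4}$ and $E^{1/2}$. We now show that the test of Lemma 3 can reach the order $E^{1/2}$.

### A. Testing at several scales

The idea of intersecting one test per layer, with each scale the square root of the previous one after normalisation, comes from the layered codes of [7]–[9]. Here a colouring of the integer lattice replaces their spherical geometry, so nothing is assumed about $S$.

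**Theorem 8.** *Let $0<E\le1/1600$, $\epsilon=10\sqrt E$ and $L=\lceil\log\log(1/\epsilon)\rceil$. For every $n$ there is a DI code with $\lambda_1\le Le^{-nE}$, $\lambda_2\le2e^{-nE}$ and*
$$R(n)\ge\log\Pi_{20\sqrt{mE}}-7mL .$$

*Proof. Reference measures.* For a strictly positive function $\mu$, put $Z_s(P|\mu)=\sum P^{1+s}\mu^{-s}$, summed over the support of $P$. Lemma 3 holds with these sums and the test $\{P\ge\theta\mu\}$. Indeed, outside the test we have $P\le\theta^sP^{1-s}\mu^s$. Inside it, apply Hölder's inequality with the factors $Q^{1+s}\mu^{-s}$ and $\sqrt{Q\mu}$, and use $\sqrt\mu\le\sqrt{P/\theta}$.

Lemma 2 has the following counterpart. If $0<\sqrt\mu-\sqrt p\le\rho\le2$ everywhere on $\mathcal Y$, and $0\le s\le1/(50m)$, then
$$1\le Z_{-s}(p|\mu)\le2,\qquad Z_s(p|\mu)Z_{-s}(p|\mu)\le1+(5m\rho)^2s^2.\tag{7}$$
The first part follows from $p<\mu\le9$, since concavity gives $Z_{-s}(p|\mu)\le(9m)^s\le2$. The product is convex in $s^2$ as before, with $p/\mu$ in place of $p$ inside the logarithm, and equals $1$ at $s=0$. At $s=1$ it is at most
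$$\Big(\sum\frac{p^2}{\mu}\Big)\Big(\sum\mu\Big)\le\Big(1+\frac12\sum\frac{(\mu-p)^2}{\mu}\Big)^2\le(1+2m\rho^2)^2\le1+25m^2\rho^2 .$$
Here we used the AM–GM inequality and $\mu-p\le2\rho\sqrt\mu$. This proves (7).

*Scales.* For $0\le\ell\le L$, put $\rho_\ell=2\epsilon^{1-2^{-\ell}}$. These numbers decrease from $\rho_0=2$ to $\rho_L\in[2\epsilon,4\epsilon]$, and $\rho_\ell^2=2\epsilon\rho_{\ell-1}$. For $\ell\ge1$, put
$$\kappa_\ell=5m\rho_{\ell-1},\qquad s_\ell=2\sqrt E/\kappa_\ell\le1/(50m).$$

For a word $u$, let $a(u)\in[0,1]^{mn}$ have the entries $\sqrt{W_{u_i}(y)}$. Define $k_\ell(u)=\lfloor a(u)/\rho_\ell\rfloor+1\in\mathbb Z^{mn}$ entrywise. Then all entries of $\rho_\ell k_\ell(u)-a(u)$ lie in $(0,\rho_\ell]$. For $\ell\ge1$, define
$$\mu_{u,\ell}(y^n)=\prod_{i=1}^n\big(\rho_{\ell-1}\,k_{\ell-1}(u)_{i,y_i}\big)^2 .$$
The bounds (7) apply to each factor, with $\rho=\rho_{\ell-1}$.

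Let $\mathcal X_0$ be a maximum packing of radius $20\sqrt{mE}=2\sqrt m\,\epsilon$. On $\mathcal X_0^n$ the map $k_0$ is constant. The map $k_L$ is injective, because letters with the same rounding are at distance less than $\sqrt m\,\rho_L\le4\sqrt m\,\epsilon$.

*Code words.* The number of $z\in\mathbb Z^{mn}$ with $|z|^2\le4mn$ is at most $\sum_z2^{4mn-|z|^2}\le48^{mn}$. So we can greedily colour $\mathbb Z^{mn}$ with $48^{mn}$ colours in such a way that distinct points of the same colour are more than $2\sqrt{mn}$ apart.

Classify the words $u\in\mathcal X_0^n$ by two pieces of data for each $1\le\ell\le L$: the colour of $k_\ell(u)$, and a dyadic interval containing $Z_{-s_\ell}(W_u|\mu_{u,\ell})\in[1,2^n]$. There are at most $(n48^{mn})^L\le2^{7mnL}$ classes. The largest one is our code, and it has the claimed rate.

*Tests.* Let $\mathcal E_u$ be the intersection over $1\le\ell\le L$ of the threshold tests for $W_u$ with reference $\mu_{u,\ell}$, parameter $s_\ell$ and $\lambda=e^{-nE}$. The union bound gives $\lambda_1\le Le^{-nE}$.

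For code words $u\ne v$, take the first $\ell\ge1$ with $k_\ell(u)\ne k_\ell(v)$. Then $\mu_{u,\ell}=\mu_{v,\ell}$. The points $k_\ell(u)$ and $k_\ell(v)$ have the same colour, and the two rounding errors differ by at most $\rho_\ell$ in each entry. Hence $|a(u)-a(v)|\ge\rho_\ell\sqrt{mn}$, and
$$F(W_u,W_v)\le e^{-|a(u)-a(v)|^2/2}\le e^{-mn\rho_\ell^2/2}=e^{-2\kappa_\ell n\sqrt E}.$$
This is (3) with $\kappa_\ell$ in place of $\kappa$. The common dyadic interval gives (4) for the sums relative to $\mu_{u,\ell}$, and (7) takes the place of Lemma 2. The calculation (5), applied to the $\ell$-th test, now yields $W_v(\mathcal E_u)\le2e^{-nE}$. ∎

### B. The linearithmic capacity

Let $N(n,\lambda)$ be the largest size of a DI code with both errors at most $\lambda$. The linearithmic capacity is
$$\dot C_{\rm DI}(W)=\inf_{\lambda>0}\liminf_{n\to\infty}\frac{\log N(n,\lambda)}{n\log n},$$
and the optimistic capacity $\dot C^{\rm opt}_{\rm DI}(W)$ has the upper limit instead.

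**Corollary 9.** *Every channel with finite output satisfies $\dot C_{\rm DI}(W)=\frac12\underline d_M$ and $\dot C^{\rm opt}_{\rm DI}(W)=\frac12\overline d_M$.*

*Proof.* Take $E=(\ln n)/n$ in Theorem 8, so that $L=O(\log\log n)$ and both errors vanish. Take $r=1/\sqrt{8n}$ in Theorem 6, so that $(1-2r^2)^n\ge\frac34$. For fixed $\lambda\le\frac19$ and large $n$, we obtain
$$\log\Pi_{20\sqrt{m(\ln n)/n}}-O(\log\log n)\le\frac1n\log N(n,\lambda)\le\log\Gamma_{1/\sqrt{8n}} .$$
Both radii are $n^{-1/2+o(1)}$, and in each sequence the ratio of consecutive radii tends to $1$. Since $\Pi$ and $\Gamma$ are monotone, the two dimensions can be computed along either sequence. Divide by $\log n$ and take lower or upper limits. ∎

## V. Extension to quantum channels

Now let each $W_x$ be a density operator on $\mathbb C^m$. Tests are operators $0\le T\le\mathbb 1$, and $S=\{\sqrt{W_x}\}$ carries the Hilbert–Schmidt distance. In [6], codes based on packings of $S$ are obtained from a separate quantum Hypothesis Testing Lemma, proved with the pinching inequality. The argument of Section III needs no new ingredient.

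**Theorem 10.** *Theorems 4 and 6 hold for classical-quantum channels, with decoders that need not be simultaneous.*

*Proof.* Put $F(\rho,\sigma)=\operatorname{Tr}\sqrt\rho\sqrt\sigma=1-\frac12\|\sqrt\rho-\sqrt\sigma\|_2^2$, and let $Z_s(\rho)$ be computed from the eigenvalues of $\rho$. Both are multiplicative, and $0\le F\le1$. Lemma 2 concerns only the spectrum, so it is unchanged.

In Lemma 3, let $T$ project onto the eigenspaces of $\rho$ with eigenvalue at least $\theta$. The first claim is again a statement about the spectrum. For the second, diagonalise $\sigma=\sum_j\sigma_j|j\rangle\langle j|$ and apply Hölder's inequality with the weights $\langle j|T|j\rangle\in[0,1]$. Since $T\le\sqrt{\rho/\theta}$,
$$(\operatorname{Tr}\sigma T)^{1+2s}\le Z_s(\sigma)\,(\operatorname{Tr}\sqrt\sigma\,T)^{2s}\le Z_s(\sigma)\,\theta^{-s}F(\rho,\sigma)^{2s}.$$

Finally, (6) follows from the Cauchy–Schwarz inequality $|\operatorname{Tr}\sqrt\rho\,T\sqrt\sigma|^2\le(\operatorname{Tr}\rho T)(\operatorname{Tr}\sigma T)$, applied to $T$ and to $\mathbb 1-T$. The remaining steps are identical. ∎

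The simultaneous codes of [1, Thm. 17] follow by applying Theorem 4 to the channel obtained from a fixed measurement of each output.

## VI. Conclusions

The coding bound of [1] needs only two elementary facts beyond the choice of code words. Hölder's inequality bounds the false acceptance probability of a threshold test by a power of $F$, and the product $Z_sZ_{-s}$ is at most $1+s^2\log^2m$ per letter.

The same facts, taken relative to a reference measure, determine the linearithmic capacity of every finite-output classical channel. We have not extended this multiscale step to noncommuting outputs. The exact rate-reliability function at fixed positive exponents also remains open.
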